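\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Painlev\'e IV asymptotics for a modified Laguerre weight: all parameters, the poles, and the whole range of $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Kuijlaars expressed the recurrence coefficients for the weight $z^{\nu-n}e^{-Nz}(z-1)^{2b}$, with $N=n+\sqrt{2n}\,L$, through a Painlev\'e IV transcendent. They assumed $\nu\notin\N_0$ and excluded a discrete set of values of $L$. We show that the only obstruction is that $\nu$ and $\nu+2b$ both lie in $\N_0$. For all other complex $\nu,b$ and every real $L$, the recurrence coefficients exist for large $n$ and have complete asymptotic expansions. We determine their behavior at the excluded values of $L$, which explains an anomaly noticed by those authors. We also obtain Painlev\'e IV asymptotics that are uniform in $N\in(0,\infty)$.
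\end{abstract}

\section{Introduction and statement of results}

\subsection{Modified Laguerre weights}

Let $\nu,b\in\mathbb C$, $N>0$ and $n\in\N=\{1,2,\dots\}$, and write $\N_0=\N\cup\{0\}$. Consider
\[ w(z)=z^{\nu-n}e^{-Nz}(z-1)^{2b},\qquad 0<\arg z,\ \arg(z-1)<2\pi, \]
on a contour $\Sigma$ that runs clockwise around $[0,\infty)$. We say that $\pi_k$ \emph{exists} if exactly one monic polynomial $\pi_k$ of degree $k$ satisfies $\int_\Sigma\pi_kz^jw\,dz=0$ for $0\le j<k$. Put
\[ H_{n,\nu}(N)=\det\Big(\int_\Sigma z^{j+k}w\,dz\Big)_{j,k=0}^{n-1},\qquad \ell_{n,\nu}=\partial_N\log H_{n,\nu}. \]
The weight depends on $n$ and $\nu$ only through $\nu-n$, so $\pi_{n+j}$ exists if and only if $H_{n+j,\nu+j}\neq0$. The coefficients in $\pi_{n+1}=(z-b_n)\pi_n-a_n\pi_{n-1}$ are given by the classical formulas
\begin{equation}\label{ab}
a_n=\partial_N^2\log H_{n,\nu},\qquad b_n=\ell_{n,\nu}-\ell_{n+1,\nu+1}.
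\end{equation}

Dai and Kuijlaars \cite{DK} studied the double scaling limit
\begin{equation}\label{scale}
N=n+\sqrt{2n}\,L,\qquad n\to\infty,
\end{equation}
for real $\nu,b,L$. Their Theorem 1.1 gives \eqref{an} and \eqref{bn} below, in terms of a Painlev\'e IV solution $u$ and an associated function $K$. It has three hypotheses: $\nu\notin\N_0$, $L$ is not a pole of $u$, and (for $b_n$) $K(L)\ne\nu$. They leave the case $\nu\in\N_0$ open. They also remark that $b_n$ tends to a constant other than $1$ when $K(L)=\nu$, but neither identify nor explain it.

The closest later work is that of Bertola, Elias Rebelo and Grava \cite{BEG} on planar orthogonal polynomials. It corresponds to $\nu+2b=0$, $0<\nu<1$, with bounded $L$ away from the poles. Dea\~no and Simm \cite{DS} obtained Painlev\'e IV asymptotics for the related Ginibre moments with even integer exponents. For Painlev\'e I limits, spikes of recurrence coefficients near poles were described by Bertola and Tovbis \cite{BT}, and poles were identified as limits of zeros of the partition function by Bleher and Dea\~no \cite{BD}.

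\subsection{Painlev\'e IV equation}

As in \cite[Section 1.2]{DK}, let $u$ be the solution of
\[ u''=\frac{u'^2}{2u}+\frac32u^3+4su^2+2(s^2+1-2\Theta_\infty)u-\frac{8\Theta^2}{u},\qquad \Theta=-b,\quad\Theta_\infty=\nu+b, \]
defined by the Riemann-Hilbert (RH) problem with Stokes multipliers
\begin{equation}\label{stokes}
\begin{aligned}
s_1&=e^{(2\nu+3b)\pi i}-e^{-b\pi i},& s_2&=e^{b\pi i},\\
s_3&=e^{-(2\nu+b)\pi i}-e^{-b\pi i},& s_4&=-e^{(2\nu+b)\pi i},
\end{aligned}
\end{equation}
and the connection matrix chosen there. We restate this problem in Section \ref{model}. Let $K=\frac14(-u'+u^2+2su-4b)$, and let $u^*$ be the function $u$ with $\nu$ replaced by $\nu+1$.

We call $(\nu,b)$ \emph{admissible} unless $\nu$ and $\nu+2b$ both belong to $\N$. If $(\nu,b)$ is admissible, so is $(\nu-1,b)$.

\begin{prop}\label{tau}
For admissible $(\nu,b)$, the solution $u$ exists, and there is an entire function $\tau_\nu$ with simple zeros, only finitely many of them real, such that
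\[ \nu-K=\tfrac12(\log\tau_\nu)'',\qquad u=\big(\log(\tau_\nu/\tau_{\nu-1})\big)'-2s. \]
The functions $\tau_\nu$ and $\tau_{\nu-1}$ have no common zero. If $(\nu+1,b)$ is admissible, then $\nu-K$ is a nonzero constant times $\tau_{\nu+1}\tau_{\nu-1}/\tau_\nu^2$, and $uu^*(\nu-K)=2K(K+2b)$.
\end{prop}

The last identity is Murata's transformation, quoted in \cite{DK}. Thus the values of $L$ excluded in \cite{DK} are the zeros of $\tau_{\nu-1}\tau_\nu\tau_{\nu+1}$.

\subsection{Statement of results}

\begin{thm}\label{main}
Let $\nu,b\in\mathbb C$. If $\nu$ and $\nu+2b$ both belong to $\N_0$, then $\pi_{n+1}$ does not exist for any $n\ge\nu$ and $N>0$.

In all other cases, let $L$ be any real number and assume \eqref{scale}. Then $\pi_{n-1},\pi_n,\pi_{n+1}$ exist for all large $n$, and $a_n$, $b_n$ have complete asymptotic expansions in powers of $n^{-1/2}$, with at most finitely many growing terms. With $\Delta=2L^2-\nu+2b$, the leading terms are as follows.
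\begin{enumerate}
\item[\rm(a)] If $\tau_\nu(L)\tau_{\nu+1}(L)\ne0$, then
\begin{align}
a_n&=\frac{\nu-K(L)}n+O(n^{-3/2}),\label{an}\\
b_n&=1-\frac{u^*(L)+2L}{\sqrt{2n}}+O(n^{-1}).\label{bn}
\end{align}
\item[\rm(b)] If $\tau_{\nu+1}(L)=0$, then $a_n=O(n^{-3/2})$ and
\[ b_n=1+\frac3{\Delta+2}+O(n^{-1/2}). \]
\item[\rm(c)] If $\tau_\nu(L)=0$, then
\[ a_n=-\frac9{\Delta^2}+O(n^{-1/2}),\qquad b_n=1-\frac3\Delta+O(n^{-1/2}). \]
\end{enumerate}
When a denominator in {\rm(b)} or {\rm(c)} vanishes, the coefficient concerned grows like a positive power of $n$ instead.
\end{thm}

In particular, the theorem of \cite{DK} holds for $\nu\in\N_0$ exactly when $\nu+2b\notin\N_0$. Part (b) is the anomalous case $K(L)=\nu$.

The next result removes the restriction \eqref{scale}. It uses Temme's variable for the incomplete gamma function \cite{T},
\begin{equation}\label{sdef}
s=\operatorname{sgn}(N-n)\sqrt{N-n-n\log(N/n)}.
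\end{equation}

\begin{thm}\label{unif}
Suppose that $\nu$ and $\nu+2b$ are not both in $\N_0$, and let $\delta_0>0$. There is $n_0$ such that $\pi_{n-1},\pi_n,\pi_{n+1}$ exist whenever $n\ge n_0$, $N>0$, and $s$ is at distance at least $\delta_0$ from the real poles of $u$ and $u^*$. Uniformly for all such $n$ and $N$,
\[ a_n=\frac n{N^2}\Big(\nu-K(s)+O(n^{-1/2})\Big),\qquad
b_n=\frac nN-\frac{N-n}{2Ns}\,u^*(s)+O(N^{-1}). \]
\end{thm}

The finitely many windows left out are covered by \eqref{ab} and the following theorem.

\begin{thm}\label{hank}
Let $(\nu,b)$ be admissible. There are constants $c_n\neq0$ and entire functions $\tau_{\nu,j}$ such that, under \eqref{scale} and locally uniformly for $L\in\mathbb C$,
\begin{equation}\label{Hexp}
c_ne^{\nu N}H_{n,\nu}(N)\sim\tau_\nu(L)+\sum_{j\ge1}\tau_{\nu,j}(L)\,n^{-j/2}.
\end{equation}
If $\tau_\nu(L_0)=0$, then for large $n$ exactly one zero $N_n^*$ of $H_{n,\nu}$ has $L$ near $L_0$. It has a complete expansion in $n^{-1/2}$, beginning with
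\begin{equation}\label{Nstar}
N_n^*=n+\sqrt{2n}\,L_0+\tfrac13(2L_0^2-\nu+2b)+O(n^{-1/2}).
\end{equation}
Uniformly for $L$ near $L_0$,
\begin{equation}\label{near}
\ell_{n,\nu}=-\nu+\frac1{N-N_n^*}+O(n^{-1/2}),\qquad
\partial_N\ell_{n,\nu}=-\frac1{(N-N_n^*)^2}+O(n^{-1}).
\end{equation}
\end{thm}

So the anomaly in (b) is caused by a zero of $H_{n+1,\nu+1}$ at bounded distance from $N$.

\subsubsection*{Outline of the rest of the paper}
Section \ref{rh} sets up the steepest descent analysis. As in \cite{BEG}, the contours are adapted to the Szeg\H{o} curve and do not vary with $n$. We never divide by $\sin\pi\nu$, so integer $\nu$ is allowed. Section \ref{model} treats the model problem. Section \ref{crit} proves Proposition \ref{tau} and \eqref{Hexp}, and Section \ref{global} proves Theorem \ref{unif}. Section \ref{zeros} locates $N_n^*$ and proves Theorem \ref{main}.

Throughout, $\gamma=2b$, $t=N/n$, $z_0=1/t$, and $\sigma_1,\sigma_3$ are Pauli matrices.

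\section{The RH problem for orthogonal polynomials}\label{rh}

\subsection{A series for the Hankel determinant}

\begin{lem}\label{series}
Up to a nonzero constant factor, $H_{n,\nu}(N)$ equals
\[ e^{-nN}\sum_{0\le k_0<\dots<k_{n-1}}\ \prod_{i<j}(k_j-k_i)^2\prod_{j=0}^{n-1}
\frac{(j+1-\nu)_{k_j-j}\,N^{k_j-j-\nu-\gamma}}{k_j!\,\Gamma(k_j+1-\nu-\gamma)}. \]
If $(\nu,b)$ is not admissible, then $H_{n,\nu}\equiv0$ for $n\ge\nu$. If it is admissible, with real $\nu\le1$ and $\nu+\gamma\le1$, then $H_{n,\nu}$ has no positive zeros.
\end{lem}

\begin{proof}
Put $x=-z$. Then $H_{n,\nu}$ is a constant multiple of the Wronskian, with respect to $N$, of the functions
\[ \frac1{2\pi i}\int x^{\nu-1-j}(1+x)^\gamma e^{Nx}dx
=e^{-N}\sum_{k\ge j}\frac{(j+1-\nu)_{k-j}}{(k-j)!}\,\frac{N^{k-\nu-\gamma}}{\Gamma(k+1-\nu-\gamma)}, \]
$0\le j<n$. Here we expanded in powers of $1/(1+x)$ and used Hankel's integral for $1/\Gamma$. For generic $\nu$, the first fraction in the sum is $\Gamma(k+1-\nu)/(k!\,\Gamma(j+1-\nu))$ times a monic polynomial of degree $j$ in $k$. The Cauchy-Binet formula gives the series, and continuity extends it to all $\nu$.

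If $\nu+\gamma\in\N$, a nonzero term has $k_0\ge1$, hence $k_j>j$ for all $j$. If also $\nu\in\N$, the factor with $j=\nu-1$ then vanishes. Under the last hypothesis all terms are nonnegative, and the term with $k_j=j$ or the term with $k_j=j+1$ is positive.
\end{proof}

The sum is a partition function for the generalized Meixner weight of \cite{SVA}.

\subsection{First transformation}\label{first}

From now on we write $w=\const\cdot z^{-n}(-z)^\nu(1-z)^\gamma e^{-Nz}$ with principal powers. The constant is at our disposal. Define
\[ C_1=I,\quad C_2(w)=\mat1w01,\quad C_3(w)=\mat0w{-1/w}1,\quad C_4(w)=\mat0w{-1/w}0. \]
Then $C_3=C_2\left(\begin{smallmatrix}1&0\\-1/w&1\end{smallmatrix}\right)$ and $C_4=C_3C_2$. Also
\begin{equation}\label{Cid}
C_j(\rho^2w)=\rho^{\sigma_3}C_j(w)\rho^{-\sigma_3},\qquad
C_{5-j}(w)=\mat01{-1}0C_j(-1/w)\,w^{-\sigma_3}.
\end{equation}

We state the RH problem of \cite{FIK} for the continuation $Z$ of its solution from the inside of $\Sigma$. We have $H_{n,\nu}\ne0$ if and only if there is an entire matrix $Z$ with
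\[ ZC_j(w)z^{-n\sigma_3}=I+Y_1/z+O(z^{-2}),\qquad z\to\infty, \]
where $j=1$ for $|\arg z|\le\pi/8$ and $j=2$ elsewhere. In that case $Z_{11}=\pi_n$, $(Y_1)_{11}=\ell_{n,\nu}$ and $(Y_1)_{12}(Y_1)_{21}=\partial_N\ell_{n,\nu}$.

Let $\varphi(z)=z-1-\log z$. Fix three contours through $1$: the rays $1+e^{\pm\pi i/8}\mathbb R_+$, the unit circle, and a loop around $[0,1)$ which lies inside the Szeg\H{o} curve $|ze^{1-z}|=1$, $|z|\le1$, and leaves $1$ in the directions $\pm7\pi/8$. Away from $1$, $\re\varphi$ is positive on the rays and the loop, and negative on the circle. The contours bound four regions: $\Omega_1\supset(1,\infty)$, the rest $\Omega_2$ of the exterior of the circle, $\Omega_3$ between the circle and the loop, and $\Omega_4\supset[0,1)$.

For a constant $\kappa$, put
\begin{equation}\label{Sdef}
S=ZC_j(w)d^{-\sigma_3}\ \text{ in }\Omega_j,\qquad d=z^{n-\nu}(z-1)^{\nu-\kappa}(z-z_0)^\kappa\sim z^n.
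\end{equation}
In $\Omega_1$ this formula involves only $d$. In $\Omega_4$ it involves only
\[ wd=\const\cdot(1-z)^{\nu+\gamma-\kappa}(z_0-z)^\kappa e^{-Nz}. \]
So $S$ has no jump on the real axis in these regions, as long as $1$ and $z_0$ are avoided, and no singularity at $0$. The jumps of $S$ are unipotent. They are upper triangular with entry $\pm W$ on the rays and the loop, and lower triangular with entry $\pm1/W$ on the circle, where for $\pm\im z>0$
\begin{equation}\label{W}
W=wd^2=\const\cdot e^{\mp\pi i(\nu+\gamma)}z^{-\nu}(z-1)^{\gamma+2\nu-2\kappa}(z-z_0)^{2\kappa}e^{-n\varphi(tz)}.
\end{equation}
Writing $S=I+S_1/z+\cdots$, we have
\begin{equation}\label{S1}
\ell_{n,\nu}=-\nu+\kappa(1-z_0)+(S_1)_{11},\qquad \partial_N\ell_{n,\nu}=(S_1)_{12}(S_1)_{21}.
\end{equation}

\subsection{Local parametrix and final transformation}\label{local}

The following \emph{local step} will be used several times. Let $X(\la)$ be the entire solution of a model problem of the same form, with weight $\omega$ and normalizing function $d_0$. Let $\la(z)$ be conformal in a disk $U$. Suppose that
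\[ \rho=(w/\omega(\la))^{1/2},\qquad g=\rho\,d/d_0(\la) \]
are analytic and nonzero in $U$. Define $R=S$ outside $U$, and
\begin{equation}\label{Rdef}
R=Z\rho^{\sigma_3}X(\la)^{-1}g^{-\sigma_3}\quad\text{in }U.
\end{equation}
By \eqref{Cid}, $R_{\rm out}=R_{\rm in}J$ on $\partial U$, where
\[ J=g^{\sigma_3}\big[XC_j(\omega)d_0^{-\sigma_3}\big](\la)\,g^{-\sigma_3}. \]
The RH problems for $R$ and $Z$ are equivalent. Suppose that $J=I+O(\epsilon)$ and that the remaining jumps are exponentially close to $I$. By the small norm theory \cite{DKMVZ}, $R$ exists, an asymptotic expansion of $J$ gives a uniform one for $R$, and
\begin{equation}\label{small}
S_1=\frac1{2\pi i}\oint_{\partial U}(J-I)\,dz+O(\epsilon^2).
\end{equation}

\section{The model RH problem}\label{model}

\subsection{Definition and special cases}

Let $\mu=\la+s$ and $\omega=e^{\mp\pi i(\nu+\gamma)}\la^\gamma e^{-\mu^2}$ for $\pm\im\la>0$. The rays $|\arg\la|=\pi/8,\pi/2,7\pi/8$ define sectors $j=1,\dots,4$, numbered from right to left. We seek an entire $X=X_\nu(\la,s)$ such that, in sector $j$,
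\begin{equation}\label{M}
M:=XC_j(\omega)\la^{-\nu\sigma_3}\sim I+\frac{M_1}\la+\frac{M_2}{\la^2}+\cdots,\qquad M_1=\mat h\beta\eta{-h}.
\end{equation}
The jumps of $M$ are exponentially close to $I$ near the rays. Hence the expansion extends to overlapping sectors, and the rays may be translated.

Continue $M$ from sectors $2$ and $3$ to the four quadrants, cut $\la^{\nu+b}$ along $i\mathbb R_-$, and put
\[ \Psi=e^{-s^2\sigma_3/2}\sigma_1M\big(\la^{\nu+b}e^{-\mu^2/2}\big)^{\sigma_3}\sigma_1. \]
With $e_\pm=e^{\mp\pi i(\nu+\gamma)}$, the Stokes multipliers of $\Psi$ are
\[ e_+-e_-,\qquad -e_-,\qquad e_+(1-e^{-2\pi i\nu}),\qquad e_-e^{2\pi i\nu}, \]
and its connection matrix is $\left(\begin{smallmatrix}1&0\\e_-&1\end{smallmatrix}\right)$. These are the data \eqref{stokes} of \cite{DK} after the constant diagonal conjugation that multiplies $s_1$ by $-e^{-\pi i(\nu+b)}$. The definition $u=-2s-(\log(\Psi_{-1})_{12})'$ in \cite{DK} therefore becomes $u=-\eta'/\eta$.

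The second identity in \eqref{Cid} gives the symmetry
\begin{equation}\label{sym}
M(\la,s;\nu,\gamma)=\sigma_3M(-\la,-s;\nu+\gamma,-\gamma)\sigma_3.
\end{equation}

We also need two elementary models.

\emph{Parabolic cylinder model.} For $\gamma=s=0$ and $\nu=\kappa\notin\N$, the connection formulas and asymptotics in \cite[\S\S12.2, 12.9]{DLMF} show that
\[ X=\diag\Big(2^{-\kappa/2},\frac{2^{\kappa/2}\Gamma(1-\kappa)}{\sqrt{2\pi}}\Big)
\mat{D_\kappa(\sqrt2\mu)}{-D_\kappa(-\sqrt2\mu)}{D_{\kappa-1}(\sqrt2\mu)}{D_{\kappa-1}(-\sqrt2\mu)}e^{\mu^2\sigma_3/2}. \]
Its coefficient $M_1^{\rm pc}$ has $h=0$, $2\beta\eta=\kappa$ and $\eta=2^{\kappa-1}\Gamma(1-\kappa)/\sqrt\pi\ne0$.

\emph{Laguerre model.} This is the problem of \cite{FIK} in degree $l\in\N$ for the weight $(-\xi)^{\gamma}e^{-\xi}$. It has $d_0=\xi^l$ and only the regions $1$ and $2$. Its Hankel determinant is a nonzero multiple of $\prod_{j<l}j!/\Gamma(-\gamma-j)$, so it is solvable if and only if $l+\gamma\notin\N$.

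\subsection{Large real $s$}

Put $\kappa=\nu$ for $s>0$ and $\kappa=\nu+\gamma$ for $s<0$, unless this number belongs to $\N$. In that event put $\kappa=0$.

\begin{prop}\label{large}
Let $(\nu,b)$ be admissible. The model problem is solvable for real $s$ with $|s|$ large. There is $c=c(s)$, with $|\log|c||\le2s^2$, such that uniformly for $|\mu|\ge3|s|$, in slightly enlarged sectors centered at $\mu=0$,
\begin{equation}\label{largeM}
c^{\sigma_3/2}M\,(\la/\mu)^{\kappa\sigma_3}c^{-\sigma_3/2}=I+m(s)/\mu+O(\mu^{-2}).
\end{equation}
Here $m=O(1)$, $m_{11}=h-\kappa s=O(1/s)$ and $2m_{12}m_{21}=2\beta\eta=\kappa+O(1/s)$. Moreover $\eta\not\equiv0$.
\end{prop}

\begin{proof}
By \eqref{sym} we may take $s>0$. The conjugation in \eqref{largeM} replaces $\omega$ by $c\omega$. We apply the local step to the model problem itself.

\emph{Case I: $\nu\notin\N$.} Center the sectors at $\mu=0$, and use $d=\mu^\nu$, $c=s^{-\gamma}$ and the variable $x=\mu/s$. The point $\la=0$ lies in sector $1$, where $C_1=I$, so it is not singular. We have $c\omega=(1-x)^\gamma e^{\mp\pi i\nu}e^{-\mu^2}$. In $U=\{|x|<1/2\}$ use the parabolic cylinder model, with $g=(1-x)^{\gamma/2}$. Then
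\[ J=I+g^{\sigma_3}M_1^{\rm pc}g^{-\sigma_3}/(sx)+O(s^{-2}), \]
and the other jumps are $I+O(e^{-|\mu|^2/2})$. This gives \eqref{largeM} with $m=M_1^{\rm pc}+O(1/s)$. In particular $\eta\ne0$.

\emph{Case II: $\nu\in\N$.} Now $\nu+\gamma\notin\N$, and $\omega$ has no jump on $\la<0$. Take $d=\la^\nu$. Let region $1$ be $|\arg\la|<\pi/8$, region $3$ be $\re\mu<0$, and region $2$ be the rest. Put $c=(-1)^\nu e^{s^2}(2s)^{\gamma+2\nu}$. In $U=\{|\la|<s/2\}$ use the Laguerre model of degree $\nu$ in the variable $\xi=\la^2+2s\la$. Then $g^2=(1+\la/2s)^{-\gamma-2\nu}$ and $J=I+O(s^{-2})$. Up to powers, the other jumps have size $e^{-\re\xi}$ on the rays and $e^{-s^2-|\mu|^2}$ on $\re\mu=0$. The small norm theory in the variable $\la/s$ gives \eqref{largeM} with $m=O(1/s)$. For $|\mu|\ge3s$ the term $|\re\mu^2|$ dominates $s^2$ near all six rays, so returning to the original sectors produces only exponentially small changes.

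By admissibility, Case I occurs for at least one sign of $s$.
\end{proof}

\subsection{Lax pair}

Using $X$ inside the unit circle and $M$ outside, we obtain an RH problem whose jumps have determinant one, are entire in $s$, tend exponentially to $I$ at infinity, and are consistent at the nodes. By the analytic Fredholm theorem \cite{Z}, \cite[Chapter 3]{FIKN}, such a problem is either never solvable or has a solution meromorphic in $s$. In the second case the solution is analytic wherever the problem is solvable, and \eqref{M} is locally uniform off the poles. For admissible $(\nu,b)$, Proposition \ref{large} puts us in the second case.

By Liouville's theorem, $\Phi=X(\la^be^{-\mu^2/2})^{\sigma_3}$ satisfies the Jimbo-Miwa system \cite{JM}
\begin{gather}
\Phi_s=\mathcal B\Phi,\qquad\Phi_\la=(\mathcal B+\mathcal A/\la)\Phi,\label{lax}\\
\mathcal B=-\mu\sigma_3+[\sigma_3,M_1],\qquad\mathcal A=(\nu+b)\sigma_3-M_1',\qquad\det\mathcal A=-b^2.\notag
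\end{gather}
The $1/\la$ term of the first equation and the compatibility condition give
\begin{gather}
h'=2\beta\eta,\qquad\eta'=2(M_2)_{21}+2(s-h)\eta,\label{h1}\\
\beta''=-2s\beta'+4(\nu+b-h')\beta,\qquad\eta''=2s\eta'+4(\nu+b-h')\eta.\label{h2}
\end{gather}
With $u=-\eta'/\eta$, the last equation says that $K=\nu-h'$. Then $\det\mathcal A=-b^2$ reads $\beta'\eta'=-K(K+2b)$. By \eqref{h2} and \eqref{lax}, $X$ is analytic in $s$ wherever $h$ is.

Replacing $\nu$ by $\nu-1$ changes the sign of $\omega$. So the second row of $X_\nu\sigma_3/\eta_\nu$ satisfies the conditions on the first row of $X_{\nu-1}$, and equals it by Liouville's theorem. Hence $h_{\nu-1}=(M_2)_{21}/\eta_\nu$, and with \eqref{h1} we find
\begin{equation}\label{schl}
\beta_{\nu-1}=-1/\eta_\nu,\qquad \eta_\nu'/\eta_\nu=2s+2h_{\nu-1}-2h_\nu.
\end{equation}

\section{The double scaling limit}\label{crit}

Let $(\nu,b)$ be admissible. Let $f=\varphi^{1/2}$, with $f(z)\sim(z-1)/\sqrt2$ at $1$. In a small fixed disk $U$ around $1$, put
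\begin{equation}\label{map}
\mu=\sqrt n\,f(tz),\qquad s=\sqrt n\,f(t),\qquad\la=\mu-s.
\end{equation}
For $N>0$ this agrees with \eqref{sdef}. Under \eqref{scale}, with $L$ complex and bounded, $s=L+O(n^{-1/2})$ is a convergent series in $n^{-1/2}$.

Let $L$ lie in a compact set without poles of $X$. Apply the local step with $\kappa=0$, the model \eqref{M}, and $d_0=\la^\nu$. By \eqref{W},
\[ g^2=\const\cdot z^{-\nu}\big((z-1)/\la\big)^{\gamma+2\nu}, \]
and we choose the constant in $w$ so that $g(1)=1$. Then $g$ depends only on $z$ and $t$, analytically. The jumps outside $U$ are exponentially close to $I$, and $J=g^{\sigma_3}Mg^{-\sigma_3}$ has an expansion in $n^{-1/2}$. Hence $H_{n,\nu}\ne0$ for large $n$, and
\begin{equation}\label{Rexp}
R\sim I+\sum_{j\ge1}R^{(j)}(z,L)\,n^{-j/2},\qquad S_1=\sqrt{2/n}\,M_1(L)+O(n^{-1}),
\end{equation}
uniformly, with coefficients analytic in $L$.

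\begin{proof}[Proof of Proposition \ref{tau} and of \eqref{Hexp}]
By \eqref{S1} and \eqref{Rexp}, the function $\partial_L\log(e^{\nu N}H_{n,\nu})$ has a uniform expansion with leading term $2h(L)$. Fix a point $L_*$ that is not a pole, and choose $c_n$ so that $T_n(L)=c_ne^{\nu N}H_{n,\nu}$ equals $1$ at $L_*$. Take any circle that avoids the poles. Integrating along paths from $L_*$ that avoid the poles, we get a uniform expansion of $T_n$ on the circle. For large $n$, $T_n$ is analytic inside the circle, so Cauchy's formula extends the expansion to the disk. This proves \eqref{Hexp}, with an entire function $\tau_\nu$ satisfying $\tau_\nu'/\tau_\nu=2h$.

By Proposition \ref{large}, $\tau_\nu$ has finitely many real zeros. By \eqref{schl}, $\eta_\nu$ is a nonzero constant times $e^{s^2}\tau_{\nu-1}/\tau_\nu$. The formulas in Proposition \ref{tau} now follow from $\nu-K=h'=2\beta\eta$, \eqref{schl} and $\beta'\eta'=-K(K+2b)$.

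At a zero of $\tau_\nu$ of order $k$, \eqref{h2} shows that the orders of $\beta$ and $\eta$ both solve $j(j-1)=2k$. By \eqref{h1} their sum is $-2$, whereas two distinct roots would have sum $1$. So both orders are $-1$. Hence $k=1$, and $\tau_{\nu-1}$ does not vanish there.
\end{proof}

If $\tau_\nu(L_0)=0$, then by Rouch\'e's theorem $T_n$ has exactly one zero $L_n$ near $L_0$. It has a complete expansion, since $L_n=\frac1{2\pi i}\oint L\,T_n'/T_n\,dL$. The quotient $T_n/(L-L_n)$ also has a uniform expansion near $L_0$, with nonvanishing leading term. This gives \eqref{near}. Of Theorem \ref{hank}, only the constant term in \eqref{Nstar} remains. It is found in Section \ref{zeros}.

\section{Proof of Theorem \ref{unif}}\label{global}

We show that for admissible $(\nu,b)$, uniformly for $N>0$ with $s$ bounded away from the zeros of $\tau_\nu$, we have $H_{n,\nu}\neq0$ and
\begin{equation}\label{goal}
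\ell_{n,\nu}=-\nu+\frac{N-n}{Ns}h(s)+O(N^{-1}),\qquad
\partial_N\ell_{n,\nu}=\frac n{N^2}\big(h'(s)+O(n^{-1/2})\big).
\end{equation}
For bounded $s$ this is \eqref{Rexp}. So let $|s|$ be large, and let $\kappa$ and $m$ be as in Proposition \ref{large}. Note that
\begin{equation}\label{split}
\frac{N-n}{Ns}h=\kappa(1-z_0)+\frac{N-n}{Ns}m_{11},\qquad \frac{N-n}{Ns}=\frac{2f'(t)}{\sqrt n}.
\end{equation}
Let $\delta>0$ be small compared with the radius of $U$.

\subsection{The range $|t-1|\le\delta$}

Use \eqref{Sdef} with this $\kappa$. Apply the local step with the map \eqref{map}, the model weight $c\omega$, and $d_0=\la^{\nu-\kappa}\mu^\kappa$. Now
\[ g^2=\const\cdot z^{-\nu}\Big(\frac{z-1}\la\Big)^{\gamma+2\nu-2\kappa}\Big(\frac{z-z_0}\mu\Big)^{2\kappa}, \]
which we normalize by $g(z_0)=1$. Since $s^2=O(\delta^2n)$, we have $|\mu|\ge3|s|$ on $\partial U$. For the same reason, the factor $c$ does not spoil the exponential decay of the jumps outside $U$. From \eqref{largeM} and \eqref{small},
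\[ S_1=t^{-1}\sqrt{2/n}\;m+O(n^{-1}). \]
We have $\sqrt2/t=2f'(t)+O(t-1)$ and $(t-1)m_{11}=O(n^{-1/2})$. So \eqref{goal} follows from \eqref{S1} and \eqref{split}.

\subsection{The range $|t-1|\ge\delta$}

Here $s^2\ge\const\cdot\max(n,|N-n|)$. The term with $m_{11}$ in \eqref{split} is therefore $O(N^{-1})$, and $h'=\kappa+O(n^{-1/2})$. It suffices to prove
\begin{equation}\label{goal2}
(S_1)_{11}=O(N^{-1}),\qquad (S_1)_{12}(S_1)_{21}=\frac n{N^2}\big(\kappa+O(n^{-1/2})\big).
\end{equation}

\emph{Case I: $t>1$ and $\nu\notin\N$, or $t<1$ and $\nu+\gamma\notin\N$.} Draw the contours of Section \ref{first} in the plane of $\zeta=tz$. The point $\zeta=t$ lies in $\Omega_1$ if $t>1$ and in $\Omega_4$ if $t<1$, at distance bounded below from the contours. By the choice of $\kappa$, the function $d$, respectively $wd$, is analytic and nonzero there. Up to a constant,
\[ W=e^{\mp\pi i\kappa}(\zeta-1)^{2\kappa}e^{-n\varphi(\zeta)}\zeta^{-\nu}\times
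\begin{cases}(1-\zeta/t)^\gamma,&t>1,\\(\zeta-t)^{-\gamma},&t<1.\end{cases} \]
The last factor and its reciprocal are bounded on the contours by a fixed power of $1+|\zeta|$, uniformly in $t$. Use the parabolic cylinder model with $\mu=\sqrt nf(\zeta)$, in a small fixed disk around $\zeta=1$. Returning to $z$, we get $S_1=t^{-1}\big(\sqrt{2/n}\,M_1^{\rm pc}+O(n^{-1})\big)$, which gives \eqref{goal2}.

In the other two cases $\kappa=0$. We put $\xi=N(z-1)-n\log z$, so that $W$ is $e^{-\xi}$ times powers.

\emph{Case II: $t>1$ and $\nu\in\N$.} Then $w$ has no jump on $(0,1)$, so we omit the loop and extend $\Omega_3$ over $0$. Replace the unit circle by $|z|=\varrho=1/(1+\delta)$. On this circle $|e^\xi|\le e^{-N(1-\varrho+\varrho\log\varrho)}$, and on the rays $|e^{-\xi}|\le|ze^{1-z}|^N$. The map $\xi/N$ is conformal in a small fixed disk around $1$, uniformly in $t$. The Laguerre model of degree $\nu$ gives $S_1=O(N^{-1})$, and hence \eqref{goal2}.

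\emph{Case III: $t<1$ and $\nu+\gamma\in\N$.} Then $w$ has no jump on $(1,\infty)$, so we omit the rays and extend $\Omega_2$ over $\Omega_1$. Replace the unit circle by $|z|=\varrho=1/(1-\delta)$. On this circle $|e^\xi|\le e^{-n(\log\varrho-1+1/\varrho)}$, and on the loop $|e^{-\xi}|\le|ze^{1-z}|^n$. By \eqref{Cid}, near $1$ the matrix $S$ has the form \eqref{Sdef} with $(w,d)$ replaced by $(-1/w,wd)$ and the regions $4,3$ relabeled $1,2$. The map $\xi/n$ is uniformly conformal near $1$. Use the Laguerre model of degree $\nu+\gamma$ and exponent $-\gamma$, which is solvable because $\nu\notin\N$. It gives $S_1=O(n^{-1})$. Since $n>N$, \eqref{goal2} follows.

\subsection{Conclusion}

Apply \eqref{goal} to $(n+j,\nu+j)$ for $j=-1,0,1$. Replacing $n$ by $n+1$ changes $\frac{N-n}{Ns}h(s)$ by $O(N^{-1})$. For $|t-1|\le\delta$ this follows from \eqref{split}, because $s$ changes by $O(n^{-1/2})$ and $m_{11}$, $m_{11}'$ are bounded. (For bounded $s$, read $\kappa=0$ and $m_{11}=h$.) For $|t-1|\ge\delta$ it holds because the term with $m_{11}$ is itself $O(N^{-1})$. The theorem now follows from \eqref{ab}, $h'=\nu-K$ and $2h_{\nu+1}-2h_\nu=u^*+2s$. \qed

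\section{Zeros of the Hankel determinant}\label{zeros}

Let $(\nu,b)$ be admissible, $\tau_\nu(L_0)=0$, and $N=N_n^*$. At a zero of a Hankel determinant, the orthogonal polynomial satisfies an equation of Heun type; see \cite{BCG} for the general fact. We use this equation to compute the expansion of $N_n^*$.

\subsection{A confluent Heun equation}

Since $\tau_{\nu-1}(L_0)\ne0$, Section \ref{crit} applies to $(n-1,\nu-1)$, which has the same weight. Let $(\pi,\tilde\pi)$ be the first row of the corresponding $Z$, so that $\pi=\pi_{n-1}$. Put
\[ \ep=N^{-1/2},\qquad z=1+\ep y,\qquad\vartheta=y\,\partial_y, \]
with $y$ in the upper half plane. With $\Xi=X_{\nu-1}\diag(1,1/\omega)$, formula \eqref{Rdef} gives
\[ \psi:=\const\cdot z^{\nu-n}(\pi,\tilde\pi/w)=\const\cdot g^{-1}\Big(\frac{z-1}\la\Big)^{\nu-1}(1,0)\,Rg^{\sigma_3}\,\Xi(\la,s). \]
Here $s=L_0+O(\ep)$ and $\la=(y/\sqrt2)(1+O(\ep))$ have expansions in $\ep$ with coefficients polynomial in $y$. By \eqref{Rexp}, so do the factors in front of $\Xi$, after normalization.

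By \eqref{lax}, $\partial_s$ and $\la\partial_\la$ act on $\Xi$ by matrices polynomial in $\la$. The $(1,2)$ entry of the second matrix is $2\beta_{\nu-1}\la-\beta_{\nu-1}'$. At $s=L_0$ it is a nonzero constant, since $\beta_{\nu-1}=-1/\eta_\nu$ has a simple zero there. Let $\psi_0$ be the first row of $\Xi(y/\sqrt2,L_0)$. The second row is then a polynomial combination of $\psi_0$ and $\vartheta\psi_0$. As $\det\Xi\ne0$, the two entries of $\psi_0$ are linearly independent. Taylor expansion shows that $\psi$, suitably normalized, has an asymptotic expansion $\psi_0+O(\ep)$ which belongs to
\[ \mathcal M=\Big\{\sum_{j\ge0}\ep^j\big(\xi_j\,\vartheta\psi_0+\chi_j\,\psi_0\big):\ \xi_j,\chi_j\in\mathbb C[y]\Big\}. \]

Because $H_{n,\nu}=0$, $\pi$ is also orthogonal to $z^{n-1}$. So the Cauchy transform of $\pi w$, which is $\tilde\pi$ inside $\Sigma$ and $\tilde\pi+w\pi$ outside, is $O(z^{-n-1})$. The entire function $z(z-1)w\operatorname{Wr}(\pi,\tilde\pi/w)$ is therefore bounded, hence constant. It is nonzero for large $n$, by the independence just noted. Thus $\pi$ and $\tilde\pi/w$ solve
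\[ \big(z(z-1)wF'\big)'+GwF=0, \]
where $G$ is a constant multiple of the entire function $z^2(z-1)^2w\operatorname{Wr}(\pi',(\tilde\pi/w)')$. Taking $F=\pi$ shows that $G=N(n-1)z+\const$. In terms of $\psi$ and $y$, the equation is
\begin{equation}\label{heun}
\mathcal H\psi=0,\qquad\mathcal H=A_++A_-+Q(k),\qquad Q(k)=\ep k^2-xk+E,
\end{equation}
where $E$ is a constant and
\begin{gather*}
v=(\nu-\gamma)/3,\qquad x=\ep(N-n+v),\qquad k=\vartheta+\tfrac12-v,\\
A_+=-y(\vartheta+1-\nu),\qquad A_-=y^{-1}\vartheta(\vartheta+\gamma).
\end{gather*}
These operators satisfy $[k,A_\pm]=\pm A_\pm$ and $A_\mp A_\pm=-P(k\pm\frac12)$, with
\[ P(k)=(k+v)(k+v-\nu)(k+v+\gamma)=:k^3+pk+r. \]
Since $\psi$ and $x$ have expansions in $\ep$, so does $E$. From now on $\psi$, $x$ and $E$ denote these formal series, and a dot means $d/d\ep$. We have $x(0)=a:=\sqrt2L_0$.

\subsection{Differential equations for $x$ and $E$}

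The equation for $\psi_0$ shows that $\mathcal M$ is stable under $y$, $\vartheta$ and $A_\pm$. For a polynomial $F$ in these operators, let $\av F$ be the class of $F\psi$ in $\mathcal M/\mathcal H\mathcal M$. Then $\av{\mathcal HF}=\av{F\mathcal H}=0$.

\begin{lem}\label{indep}
If $c',c''\in\mathbb C[[\ep]]$ and $c'\av k+c''\av1=O(\ep^l)$, then $c',c''=O(\ep^l)$.
\end{lem}

\begin{proof}
Write $(c'k+c'')\psi=\mathcal H\phi+O(\ep^l)$ with $\phi\in\mathcal M$, and set $\ep=0$. Then $\mathcal H=y\varrho(\partial_y^2-V)\varrho^{-1}$, where $\varrho'/\varrho=\frac12(y+a-(\gamma+1)/y)$ and $V=y^2/4+O(y)$ is a Laurent polynomial. Put $\psi_0=\varrho\hat\psi$ and $\phi=\varrho(\xi\hat\psi'+\chi\hat\psi)$, with polynomials $\xi,\chi$ and $\xi(0)=0$. Comparing the coefficients of $\hat\psi'$ and $\hat\psi$ gives $\xi''+2\chi'=c'$ and
\[ 2V\xi'+V'\xi-\tfrac12\xi'''=c'\varrho'/\varrho+\big(c'(\tfrac12-v)+c''\big)/y. \]
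If $\xi\ne0$, the left side has degree $\deg\xi+1\ge2$, which is impossible. So at $\ep=0$ we have $\xi=0$, $c'=c''=0$, and $\phi$ is a constant multiple of $\psi_0$. Subtract this multiple of $\psi$ from $\phi$, divide by $\ep$, and repeat.
\end{proof}

Differentiating \eqref{heun} gives $\dot{\mathcal H}\psi=-\mathcal H\dot\psi$, and $\dot\psi\in\mathcal M$. Hence
\begin{equation}\label{HF}
\av{k^2}=\dot x\av k-\dot E\av1.
\end{equation}
For a polynomial $\phi(k)$, define the polynomial $\chi$ by
\[ \chi(k+1)+\chi(k)=(\phi Q)(k+1)-(\phi Q)(k). \]
With $A=A_++A_-$ and $B=A_+-A_-$, the commutation relations give
\[ \mathcal H\phi B-B\phi\mathcal H=2(A_-\phi A_+-A_+\phi A_-)+\chi A+A\chi. \]
Since $\av{\chi A}=\av{A\chi}=-\av{\chi Q}$, it follows that
\[ \big\langle\phi(k+1)P(k+\tfrac12)-\phi(k-1)P(k-\tfrac12)+\chi Q\big\rangle=0. \]
Put $q=1-\ep x/2$. For $\phi=1,k,k^2$ we obtain
\begin{align}
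&\ep^2\av{k^3}+3q\av{k^2}+(\tfrac12x^2+\ep E)\av k+(p+\tfrac14-\tfrac12xE)\av1=0,\label{R0}\\
&\tfrac32\ep^2\av{k^4}+5q\av{k^3}+(x^2+2\ep E-\tfrac14\ep^2)\av{k^2}\notag\\
&\qquad+(3p+\tfrac74-\tfrac32xE+\tfrac14\ep x)\av k+(2r+\tfrac12E^2-\tfrac14\ep E)\av1=0,\label{R1}\\
&7\av{k^4}+\tfrac32x^2\av{k^3}+(5p+\tfrac{25}4-\tfrac52xE)\av{k^2}\notag\\
&\qquad+(4r+E^2-\tfrac14x^2)\av k+(p+\tfrac14+\tfrac14xE)\av1=O(\ep).\label{R2}
\end{align}
Equations \eqref{HF}, \eqref{R1} and \eqref{R2} determine $\alpha$ and $\tilde\alpha$ in $\av{k^3}=\alpha\av k+\tilde\alpha\av1+O(\ep^3)$. By \eqref{R0} and Lemma \ref{indep},
\begin{align}
3q\dot x+\tfrac12x^2+\ep E+\ep^2\alpha&=O(\ep^5),\label{F1}\\
3q\dot E-p-\tfrac14+\tfrac12xE-\ep^2\tilde\alpha&=O(\ep^5).\label{F2}
\end{align}

At order zero, \eqref{F1} gives $x=a-\ep a^2/6+O(\ep^2)$. Thus
\[ N-n+v=a\sqrt N-a^2/6+O(\ep)=a\sqrt n+a^2/3+O(\ep). \]
This is \eqref{Nstar}, and the proof of Theorem \ref{hank} is complete.

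\subsection{The zeros do not follow the curve \eqref{scale}}

\begin{prop}\label{miss}
If $L_0$ is real and $j\in\{-1,0,1\}$, then
\[ N_n^*-(n-j)-\sqrt{2(n-j)}\,L_0\quad\text{is not }O(n^{-5/2}). \]
\end{prop}

\begin{proof}
Suppose that it is. Solving for $n$, we find
\[ x=a\sqrt{1+\ep^2a^2/4}+\ep\,(v-j-a^2/2)+O(\ep^6). \]
Since $\dot x(0)=-a^2/6$, we have $v=j+a^2/3$, and
\begin{gather*}
x=a-\tfrac16a^2\ep+\tfrac18a^3\ep^2-\tfrac1{128}a^5\ep^4+O(\ep^6),\\
3q\dot x+\tfrac12x^2=\tfrac56a^3\ep-\tfrac5{18}a^4\ep^2-\tfrac1{48}a^5\ep^3+O(\ep^5).
\end{gather*}
Write $E=\sum E_i\ep^i$ and $\alpha=\sum\alpha_i\ep^i$. Then \eqref{F1} says that
\[ E_0=-\tfrac56a^3,\qquad E_1+\alpha_0=\tfrac5{18}a^4,\qquad E_2+\alpha_1=\tfrac1{48}a^5,\qquad E_3+\alpha_2=0. \]
We compute $E_i$ from \eqref{F2} and $\alpha_i$ from \eqref{R1}. First,
\[ E_1=\tfrac13(p+\tfrac14)+\tfrac5{36}a^4,\qquad\alpha_0=-\tfrac15(3p+\tfrac74)-\tfrac{13}{60}a^4, \]
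which forces $p=-1-\frac43a^4$. Next,
\[ E_2=-\tfrac1{24}a-\tfrac1{16}a^5,\qquad\alpha_1=\tfrac18a^5, \]
which forces $a(a^4-1)=0$.

If $a=0$, then $p=-1$, and $P(-j)=P(-v)=0$ gives $r=0$. If $a=\pm1$, then $p=-\frac73$. In this case, at $\ep=0$, we have $\tilde\alpha=-\frac{13}{72}-\frac25r$, and by \eqref{R2} the coefficient of $\av k$ in $\av{k^4}$ is $-\frac9{28}-\frac47r$. These give
\[ E_3=-\tfrac2{45}\big(r+\tfrac{20}{27}\big),\qquad\alpha_2=\tfrac6{35}\big(r+\tfrac{20}{27}\big), \]
so $r=-\frac{20}{27}$. The roots of $P$ are $-v$, $\nu-v$ and $-\gamma-v$. We conclude that
\[ \{0,\nu,-\gamma\}=j+\{-1,0,1\}\qquad\text{or}\qquad\{0,\nu,-\gamma\}=j+\{-1,0,2\}. \]

By admissibility, $\nu$ is not the largest of these three integers. The other two differ by $1$, so $\nu\le1$ and $\nu+\gamma\le1$. By Lemma \ref{series}, $H_{n,\nu}$ has no positive zeros. On the other hand, $H_{n,\nu}$ is real up to a constant factor and $L_0$ is real. The unique zero $N_n^*$ is therefore real and positive, a contradiction.
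\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\nu,\nu+2b\in\N_0$, then $H_{n+1,\nu+1}\equiv0$ for $n\ge\nu$ by Lemma \ref{series}. Otherwise $(\nu+j,b)$ is admissible for $j=-1,0,1$. For $H_{n+j,\nu+j}$, the scaling variable at the point \eqref{scale} is $(N-n-j)/\sqrt{2(n+j)}$. This is a convergent series in $n^{-1/2}$ with constant term $L$.

If $\tau_{\nu+j}(L)\ne0$, then \eqref{Hexp} shows that $H_{n+j,\nu+j}(N)\ne0$ for large $n$. Its logarithmic derivatives have complete expansions, and
\[ \ell_{n+j,\nu+j}=-\nu-j+\sqrt{2/n}\,h_{\nu+j}(L)+O(n^{-1}). \]

If $\tau_{\nu+j}(L)=0$, let $N^*$ be the nearby zero of $H_{n+j,\nu+j}$. By \eqref{Nstar},
\[ N^*-N=\tfrac13(\Delta+2j)+O(n^{-1/2}). \]
This difference has a complete expansion, which is not identically zero by Proposition \ref{miss}. So again $H_{n+j,\nu+j}(N)\ne0$ for large $n$. Its logarithmic derivatives have complete expansions, whose leading terms are given by \eqref{near}.

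Finally, $\tau_\nu$ and $\tau_{\nu+1}$ have no common zero, and $K(L)=\nu$ when $\tau_{\nu+1}(L)=0$. Substitution into \eqref{ab} gives (a), (b), (c) and the statement about vanishing denominators. \qed

\begin{thebibliography}{99}
\bibitem{BCG} M. Bertola, E. Chavez-Heredia and T. Grava, The Stieltjes-Fekete problem and degenerate orthogonal polynomials, Int. Math. Res. Not. (2024).
\bibitem{BEG} M. Bertola, J.G. Elias Rebelo and T. Grava, Painlev\'e IV critical asymptotics for orthogonal polynomials in the complex plane, SIGMA 14 (2018), 091.
\bibitem{BT} M. Bertola and A. Tovbis, Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behaviour and the first Painlev\'e equation, arXiv:1108.0321.
\bibitem{BD} P. Bleher and A. Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, arXiv:1310.3768.
\bibitem{DK} D. Dai and A.B.J. Kuijlaars, Painlev\'e IV asymptotics for orthogonal polynomials with respect to a modified Laguerre weight, Stud. Appl. Math. 122 (2009), 29--83; arXiv:0804.2564.
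\bibitem{DS} A. Dea\~no and N. Simm, Characteristic polynomials of complex random matrices and Painlev\'e transcendents, arXiv:1909.06334.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999), 1491--1552.
\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev and V.Yu. Novokshenov, Painlev\'e Transcendents: The Riemann-Hilbert Approach, Amer. Math. Soc., 2006.
\bibitem{FIK} A.S. Fokas, A.R. Its and A.V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992), 395--430.
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981), 407--448.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 12.
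\bibitem{SVA} C. Smet and W. Van Assche, Orthogonal polynomials on a bi-lattice, arXiv:1101.1817.
\bibitem{T} N.M. Temme, The asymptotic expansion of the incomplete gamma functions, SIAM J. Math. Anal. 10 (1979), 757--766.
\bibitem{Z} X. Zhou, The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.
\end{thebibliography}

\end{document}
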